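\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathbb C}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\title{Isometric submersions of Teichm\"uller spaces of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gekhtman and Greenfield showed that, apart from some low-genus cases, a holomorphic isometric submersion between finite-dimensional Teichm\"uller spaces fills in punctures. We treat arbitrary hyperbolic Riemann surfaces, of finite or infinite type, and all targets of dimension at least two. We prove that a holomorphic isometric submersion, even a locally defined one, is forgetful up to changes of marking and two hyperelliptic isomorphisms if and only if its derivative is weak-$*$ continuous. Here a forgetful map fills in a closed set of zero area. In finite type the continuity is automatic, and we obtain the conjecture of Gekhtman and Greenfield. In infinite type it cannot be dropped: every infinite-dimensional Teichm\"uller space has a holomorphic isometric submersion to every Teichm\"uller space.
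\end{abstract}

\section{Introduction}

\subsection{Rigidity of maps between Teichm\"uller spaces}
Royden \cite{Ro} and Earle--Kra \cite{EK} proved that, with a few exceptions, biholomorphisms between the Teichm\"uller spaces $\T_{g,n}$ come from homeomorphisms of surfaces. Their theorem has been extended in two directions. Markovic \cite{Ma} removed the assumption that the surfaces have finite type. Gekhtman and Greenfield \cite{GG} kept finite type and weakened the assumption on the map. They proved that a holomorphic isometric submersion $\T_{g,n}\to\T_{k,m}$ is forgetful when $k\ge1$ and $2k+m\ge5$. They conjectured that for other targets of dimension at least two, the only further ingredients are the hyperelliptic isomorphisms
\begin{equation}\label{hyp}
\T_{2,0}\cong\T_{0,6},\qquad \T_{1,2}\cong\T_{0,5}.
\end{equation}
Our purpose is to determine what happens when both extensions are made at once.

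\subsection{Submersions in arbitrary type}
Throughout, $X$ and $Y$ are connected hyperbolic Riemann surfaces. A surface has \emph{finite type} if it is the complement of a finite set in a compact surface. Otherwise it has \emph{infinite type}, and its Teichm\"uller space is infinite-dimensional. A point $\tau\in\T(X)$ is a marked surface $X_\tau$. The tangent space at $\tau$, with the Teichm\"uller norm, is the dual of the space $Q(X_\tau)$ of integrable holomorphic quadratic differentials.

Let $U\subset\T(Y)$ be open and connected. A holomorphic map $F:U\to\T(X)$ is an \emph{isometric submersion} if each $dF_\tau$ maps the open unit ball onto the open unit ball. Equivalently, each adjoint $dF_\tau^*$ is an isometric embedding. A priori, $dF^*_\tau$ sends $Q(X_{F(\tau)})$ only into the bidual $Q(Y_\tau)^{**}$. We call $F$ \emph{normal} if
$$dF_\tau^*\,Q(X_{F(\tau)})\subset Q(Y_\tau)\qquad\text{for all }\tau\in U,$$
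that is, if its derivatives are weak-$*$ continuous.

Call a conformal embedding $h:Y\to X$ \emph{full} if $X\setminus h(Y)$ has zero area. Pushing Beltrami differentials forward by a full embedding defines a \emph{forgetful map} $\T(Y)\to\T(X)$. In finite type these maps fill in punctures. In general they may also fill in slits or Cantor sets.

\begin{Theorem}[Main Result]\label{main}
Let $X$ and $Y$ be of arbitrary type, with $2\le\dim\T(X)\le\infty$. Let $U\subset\T(Y)$ be open and connected, and let $F:U\to\T(X)$ be a holomorphic isometric submersion. The following are equivalent.
\begin{enumerate}
\item $F$ is normal.
\item $F$ is the restriction of a composition of forgetful maps, changes of marking, and the isomorphisms \eqref{hyp}.
\end{enumerate}
If these hold and $X$ is not of one of the four types in \eqref{hyp}, then up to changes of marking $F$ is the restriction of a forgetful map.
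\end{Theorem}

{\em Remark 1:} If $Y$ has finite type, every $F$ is normal. So the theorem contains Conjecture 1.2 of \cite{GG}, in a local form. Biholomorphisms are normal by a theorem of Earle and Gardiner \cite{EG}, so it also contains Markovic's theorem. One-dimensional targets have to be excluded because of the period functions discussed in \cite{GG}.

For targets of dimension at least four, we can describe the derivative without assuming normality.

\begin{Theorem}\label{structure}
Let $F:U\to\T(X)$ be a holomorphic isometric submersion, with $4\le\dim\T(X)\le\infty$, and let $\tau\in U$.
\begin{enumerate}
\item On compactly supported Beltrami differentials, $dF_\tau$ is either zero or the push-forward by a conformal embedding $Y_\tau\to X_{F(\tau)}$.
\item If $dF_\tau^*\phi\in Q(Y_\tau)$ for a single nonzero $\phi\in Q(X_{F(\tau)})$, then up to changes of marking $F$ is the restriction of a forgetful map.
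\end{enumerate}
\end{Theorem}

Normality is automatic for submersions in finite type and for biholomorphisms in any type. It is natural to expect the same for submersions in any type, but this fails for every surface of infinite type.

\begin{Theorem}\label{exotic}
Let $Y$ have infinite type, and let $X$ be arbitrary.
\begin{enumerate}
\item There is a holomorphic isometric submersion $\T(Y)\to\T(X)$ whose derivative, at every point, kills all compactly supported Beltrami differentials. Its derivatives map closed unit balls onto closed unit balls.
\item If $X$ has finite type, then every conformal embedding $Y\to X$ arises as in Theorem \ref{structure}(1), at the base point, from a holomorphic isometric submersion $\T(Y)\to\T(X)$.
\end{enumerate}
\end{Theorem}

{\em Remark 2:} We do not classify the non-normal submersions, whose construction uses the axiom of choice. For targets of dimension two and three, we prove no analogue of Theorem \ref{structure}.

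\subsection{Geometry of the cotangent space}
Let $\wh X$ be the surface obtained by filling in all punctures of $X$. Call $X$ \emph{non-exceptional} if it has infinite type, or type $(g,n)$ with $2g+n\ge5$. Each element of $Q(Y)^{**}$ has a \emph{regular part} in $Q(Y)$, which records its values on compactly supported Beltrami differentials (Lemma \ref{split}). Our first step is the following.

\begin{Theorem}\label{linear}
Let $X$ be non-exceptional, let $J:Q(X)\to Q(Y)^{**}$ be a $\C$-linear isometric embedding, and let $T:Q(X)\to Q(Y)$ be its regular part. If $T\neq0$, there are a non-constant holomorphic map $h:Y\to\wh X$ and a holomorphic function $w$ on $Y$ such that
\begin{equation}\label{weights}
T\phi=w\cdot h^*\phi,\qquad\quad \sum_{h(y)=x}|w(y)|\le1\quad\text{for almost every }x\in X.
\end{equation}
Equality holds almost everywhere if and only if $J=T$, and this happens if and only if $J\phi\in Q(Y)$ for one nonzero $\phi$.
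\end{Theorem}

\subsection{From the derivative to the map}
In finite type, $h$ is a finite branched cover. The proof in \cite{GG} uses this to show that $w$ is constant, and then counts parameters. In infinite type, $h$ need not be proper or of finite valence, and neither step is available.

We use second derivatives of $F$ instead. In dimension at least four, the symmetry of the second derivative along two Schiffer variations forces $w=1$. In dimensions two and three, a convexity argument shows that $w$ is constant. A multivalued $\lambda$-lemma then turns the moments of the variation of $h$ into polynomials. Their degrees show that $h$ has valence at most two.

\subsection{Related work}
The use of Rudin's theorem \cite{Ru} and the bicanonical map is due to Markovic \cite{Ma}; see also \cite{EM}. It was applied to non-surjective isometries in finite type by Antonakoudis \cite{An} and in \cite{GG}. Greenfield's thesis \cite{Gr} begins the study of submersions in infinite type. Benirschke and Serv\'an \cite{BS} solved the dual problem of isometric embeddings in finite type.

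Our argument with Schiffer variations is in the spirit of the Cartan--Fubini theorems of Hwang and Mok \cite{HM}. The functions used for Theorem \ref{exotic} are analogues of period functions. Our formula for them is modelled on Knese's description \cite{Kn} of isometric submersions of the polydisk.

\subsection{Outline}
Section \ref{Inf} collects background and proves Theorem \ref{linear}. Section \ref{High} proves Theorem \ref{structure}, and with it the main result in dimension at least four. Section \ref{Low} treats dimensions two and three. Section \ref{Exo} proves Theorem \ref{exotic}.

\section{Infinitesimal theory}\label{Inf}

\subsection{Teichm\"uller spaces and Schiffer variations}\label{Prelim}
For this material see \cite{Be,GL,Nag}. Write $X=\mathbb H/\Gamma$, and let $\mathbb L$ be the lower half-plane. Let $M(X)$ be the open unit ball in the space $L^\infty(X)$ of Beltrami differentials. For $\mu\in M(X)$, let $f^\mu$ be the quasiconformal map of the sphere which fixes $0,1,\infty$, is conformal on $\mathbb L$, and has the lift of $\mu$ as its Beltrami coefficient on $\mathbb H$. For fixed $z$, the point $f^\mu(z)$ is holomorphic in $\mu$.

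The point $\tau=[\mu]\in\T(X)$ is the datum of $f^\mu|_{\ol{\mathbb L}}$. The surfaces $X_\tau=f^\mu(\mathbb H)/f^\mu\Gamma(f^\mu)^{-1}$ are the fibers of the universal curve, and $z\in f^\mu(\mathbb H)$ is a relative coordinate on it. We also write $f^\mu$ for the induced map $X\to X_\tau$.

The projection $\Pi:M(X)\to\T(X)$ is holomorphic and has local holomorphic sections. For $\psi\in Q(X_{[\mu]})$, put $\psi^\mu=(\psi\circ f^\mu)(f^\mu_z)^2$. Then
\begin{equation}\label{pair}
\langle d\Pi_\mu(\nu),\psi\rangle=\int_X\nu\,\psi^\mu,\qquad \|\psi\|=\int_X(1-|\mu|^2)\,|\psi^\mu| .
\end{equation}
The map $\Pi$ is a fiber bundle \cite{EE} over a contractible base \cite{DE}, so its fibers are connected. Hence a holomorphic map on $M(X)$ descends to $\T(X)$ if its derivative kills $\ker d\Pi$.

Given a coordinate $z$ centered at $x\in X$ and a small disk $D=\{|z|<r\}$, the \emph{Schiffer differential} at $x$ is $\nu=(\pi r^2)^{-1}1_D\,d\bar z/dz$. It satisfies $\int\nu\psi=\psi(x)$ when $\psi$ is holomorphic on $D$.

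For $\zeta\in\mathbb L$, the Schwarzian derivative of $f^\mu$ at $\zeta$ is a holomorphic function on $\T(X)$. These are the coordinates of the Bers embedding. We call their finite linear combinations \emph{test functions}. The differential of a test function $b$ at $\tau$ is a Poincar\'e series in $Q(X_\tau)$, jointly holomorphic in $(\tau,z)$. These differentials are dense in $Q(X_\tau)$, since the Bers embedding has injective derivative.

Let $e(\tau,z)$ be the tangent vector given by evaluation at $z$. In the Bers embedding it is locally bounded and has holomorphic coordinates. So \emph{$e(\tau,z)$ is holomorphic in $(\tau,z)$.}

\subsection{Forgetful maps}
Let $h:Y\to X$ be a full embedding, and let $\mu\in M(Y)$. Then $h_\mu=f^{h_*\mu}\circ h\circ(f^\mu)^{-1}$ is again a full embedding. By \eqref{pair}, the map $\mu\mapsto[h_*\mu]$ descends to $\T(Y)$, and its derivative at $[\mu]$ is the adjoint of the isometric embedding $h_\mu^*$. Thus forgetful maps are normal holomorphic isometric submersions. So are changes of marking and the isomorphisms \eqref{hyp}. This proves $(2)\Rightarrow(1)$ in Theorem \ref{main}.

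\subsection{Regular parts and the bicanonical map}
The next two lemmas are essentially known (compare \cite{EG,Ma}). We view $Q(Y)^{**}$ as a subspace of $L^\infty(Y)^*$, and call a functional \emph{singular} if it kills all compactly supported Beltrami differentials.

\begin{Lemma}\label{split}
Every $\Lambda\in Q(Y)^{**}$ is uniquely a sum $\psi+\Lambda_s$ with $\psi\in Q(Y)$ and $\Lambda_s$ singular. Moreover $\|\Lambda\|=\|\psi\|+\|\Lambda_s\|$.
\end{Lemma}

{\em Proof:} By Goldstine's theorem, $\Lambda$ is the weak-$*$ limit of a bounded net in $Q(Y)$. A subnet converges locally uniformly to some $\psi\in Q(Y)$, and then $\Lambda-\psi$ is singular. Uniqueness is clear. For the norm, evaluate $\Lambda$ on a Beltrami differential which equals $\bar\psi/|\psi|$ on a large compact set and almost norms $\Lambda_s$ outside it. \qed

We call $\psi$ the \emph{regular part} of $\Lambda$. Its value at a point is the value of $\Lambda$ on a Schiffer differential. So by Section \ref{Prelim}, the regular part of a holomorphic $1$-form on an open subset of $\T(Y)$ is jointly holomorphic in $(\tau,z)$.

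Elements of $Q(X)$ are holomorphic sections of the line bundle on $\wh X$ of quadratic differentials with simple poles at the punctures.

\begin{Lemma}\label{ample}
If $X$ is non-exceptional, every effective divisor of degree two on $\wh X$ imposes two independent conditions on $Q(X)$. Thus evaluation defines an injective holomorphic immersion $\Phi:\wh X\to\mathbb PQ(X)^*$.
\end{Lemma}

{\em Proof:} In finite type this follows from Riemann--Roch. Let $X$ have infinite type, and suppose the claim fails. Then there are germs $v_i$ of meromorphic vector fields at one or two points $x_i$ such that
$$\sum_i\operatorname{Res}_{x_i}(v_i\phi)=0\qquad\text{for all }\phi\in Q(X).$$
Moreover, some $v_i$ has a pole, or is nonzero at a puncture. Cut the $v_i$ off smoothly to get a vector field $V_0$ supported near the $x_i$. By Stokes' theorem, the Beltrami differential $\mu=\bar\partial V_0$, taken away from the $x_i$, annihilates $Q(X)$.

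It follows that $\mu=\bar\partial V_1$ for a continuous vector field $V_1$ on $X$ of bounded hyperbolic length. Indeed, by Poincar\'e series, the lift of $\mu$ to the unit disk annihilates all integrable holomorphic functions. So its Cauchy transform vanishes off the disk. This is the unique potential vanishing on the circle, so it is natural under automorphisms of the disk. Its modulus at $0$ is at most $2\|\mu\|_\infty$.

Since $V_1$ tends to zero at the punctures, $v=V_0-V_1$ is a nonzero meromorphic vector field on $\wh X$. It has bounded length away from the $x_i$. If $\phi\in Q(X)$ vanishes to high order at the $x_i$, then $v^2\phi$ is a holomorphic function on $X$ which is integrable for hyperbolic area. By Yau's theorem \cite{Ya}, an integrable holomorphic function on a complete K\"ahler manifold is constant. So a subspace of finite codimension in $Q(X)$ has dimension at most one, a contradiction. \qed

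\subsection{Isometric embeddings of cotangent spaces}
We use Rudin's theorem \cite{Ru} in the following form. Let $m,m'$ be finite measures, and let $f_j\in L^1(m)$ and $g_j\in L^1(m')$ for $1\le j\le l$. If
$$\int\Big|1+\sum c_jf_j\Big|\,dm=\int\Big|1+\sum c_jg_j\Big|\,dm'\qquad\text{for all }c\in\C^l,$$
then $(f_j)$ and $(g_j)$ push $m$ and $m'$ to the same measure on $\C^l$.

{\em Proof of Theorem \ref{linear}:}
{\em Step 1.} The dual of $L^\infty(Y)$ is an $L^1$ space. So by Lemma \ref{split}, $J$ gives an isometric embedding $\phi\mapsto\tilde\phi$ of $Q(X)$ in $L^1(Y\sqcup\Xi)$, for some measure space $\Xi$, with $\tilde\phi|_Y=T\phi$.

Fix a nonzero $\phi_0\in Q(X)$. Since $\phi_0\ne0$ almost everywhere, $\|\phi_0+t\phi\|$ is differentiable in $t\in\mathbb R$ at $0$. This forces $\tilde\phi$ to vanish almost everywhere on $\{\tilde\phi_0=0\}$. As $\phi_0$ is arbitrary and $T\neq0$, we see that $T$ is injective. Evaluating $T\phi$, after dividing out common zeros, defines a non-constant holomorphic map $\Psi:Y\to\mathbb PQ(X)^*$.

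Let $\phi_1,\phi_2,\dots$ span a dense subspace. By Rudin's theorem, the sequences $(\phi_j/\phi_0)$ and $(\tilde\phi_j/\tilde\phi_0)$ push the measures $|\phi_0|$ and $|\tilde\phi_0|$ to the same measure on $\C^{\mathbb N}$. The first sequence has $\sigma$-compact image. Hence $\Psi(y)\in\Phi(X)$ for almost every $y\in Y$, and
\begin{equation}\label{mass}
\int_{\Psi^{-1}\Phi(K)}|T\phi_0|\le\int_K|\phi_0|\qquad\text{for compact }K\subset X.
\end{equation}

{\em Step 2.} Fix a point of $Y$. Near it, $\Psi$ has holomorphic affine coordinates, one of which is non-constant. Choose a local coordinate $z$ in which that one is a constant plus $z^n$. The $n$th roots of unity $\epsilon$ with $\Psi(\epsilon z)\equiv\Psi(z)$ form a group, of order $l$ say. For the other roots, $\Psi(\epsilon z)\neq\Psi(z)$ on a small punctured disk. So $\Psi(z)=\Psi_1(z^l)$, where $\Psi_1$ is holomorphic and injective on a disk $D$.

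Consider the closed set
$$Z=\{(\zeta,x)\in D\times\wh X:\Psi_1(\zeta)=\Phi(x)\}.$$
It projects injectively to both factors, and its image in $D$ has full measure. At each $x\in\wh X$, some ratio of elements of $Q(X)$ is a local coordinate. So near each of its points, $Z$ lies in the graph of a holomorphic function of $\zeta$. By the identity theorem, either $Z$ is locally this whole graph or the point is isolated.

Delete the countably many isolated points. What remains is the graph of an injective holomorphic map $k:V\to\wh X$, where $V$ is open and dense in $D$. This graph is closed in $D\times\wh X$. So gluing $D$ to $\wh X$ along $k$ gives a Hausdorff Riemann surface $X^+$, in which $X$ is open and dense. By construction, \emph{every ratio of nonzero elements of $Q(X)$ extends meromorphically to $X^+$.}

{\em Step 3.} We claim that $X^+\setminus X$ is discrete. Otherwise it contains distinct points $p_1,p_2,\dots$ converging to a further point $p$ of $X^+\setminus X$. The surface $X^+\setminus\{p_1,p_2,p_3\}$ is hyperbolic. For each $n\ge4$, it carries an integrable quadratic differential $\chi_n$ whose only singularity is a simple pole at $p_n$. For instance, take the Poincar\'e series of $dz^2/z$ on the unit disk.

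For rapidly decreasing $\epsilon_n>0$, the sum $\chi=\sum_{n\ge5}\epsilon_n\chi_n$ restricts to an element of $Q(X)$. The poles of $\chi/\chi_4$ accumulate at $p$, contradicting Step 2. This proves the claim.

So each point of $X^+\setminus X$ is a puncture of $X$. Hence $X^+=\wh X$ and $V=D$. Since the point in Step 2 was arbitrary, $\Psi=\Phi\circ h$ for a holomorphic map $h:Y\to\wh X$. This says that $T\phi=w\,h^*\phi$ with $w$ meromorphic. Now \eqref{mass} gives the inequality in \eqref{weights}, so $w$ is bounded and holomorphic. The last assertion follows from Lemma \ref{split} and the formula
$$\|T\phi\|=\int_X\Big(\sum_{h(y)=x}|w(y)|\Big)|\phi|. \qed$$

\section{Targets of dimension at least four}\label{High}

\subsection{Dependence on parameters}
Let $F:U\to\T(X)$ be a holomorphic isometric submersion, with $X$ non-exceptional. Let $T_\tau$ be the regular part of $dF^*_\tau$ on $Q(X_{F(\tau)})$. When $T_\tau\ne0$, write $T_\tau=w_\tau h_\tau^*$ as in Theorem \ref{linear}.

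When working near a point $\tau_0$, we change markings so that $\tau_0$ and $F(\tau_0)$ are the base points, and drop the subscript $\tau_0$. A dot denotes the derivative in $t$ at $t=0$.

\begin{Lemma}\label{joint}
Suppose that $T\ne0$, and let $y_0\in Y$ satisfy $h(y_0)\in X$ and $w(y_0)h'(y_0)\neq0$. Then $h_\tau(y)$ and $w_\tau(y)$ are defined and jointly holomorphic near $(\tau_0,y_0)$.
\end{Lemma}

{\em Proof:} Choose test functions $b_0,b_1$ on $\T(X)$ such that, with $\phi_i=db_i$, the differential $\phi_0$ is nonzero at $h(y_0)$ and $\phi_1/\phi_0$ is a coordinate there. The differentials $\psi_i=T_\tau\phi_i$ are jointly holomorphic, and $\psi_0(\tau_0,y_0)\ne0$.

Take a small neighborhood $N$ of $h(y_0)$, and then a small closed disk $D$ about $y_0$. For $\tau$ near $\tau_0$ and $y\in D$, we have $\psi_0(\tau,y)\ne0$, and the equation
$$(\phi_1/\phi_0)(F(\tau),x)=(\psi_1/\psi_0)(\tau,y)$$
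has a unique solution $x\in N$, holomorphic in $(\tau,y)$. If $h_\tau(D)$ meets $N$, then $h_\tau$ equals this solution on an open set, hence on $D$. So it suffices to show that whenever $\tau_n\to\tau_0$, some $h_{\tau_n}(D)$ meets $N$.

Write $F(\tau_n)=[\lambda_n]$ with $\lambda_n\to0$. The differentials of $b_0\circ\Pi$ at $\lambda_n$ converge in $L^1(X)$. So by \eqref{pair}, for a large compact $K\subset X$, the mass of $\phi_0$ outside $f^{\lambda_n}(K)$ is uniformly small. The mass of $\psi_0$ on $D$ is bounded below. By \eqref{weights}, there are $y_n\in D$ with $h_{\tau_n}(y_n)\in f^{\lambda_n}(K)$.

Along a subsequence, $y_n\to y\in D$ and $h_{\tau_n}(y_n)\to x\in K$. For each test function $b$, we have
$$(T_\tau db)\cdot(\phi_0\circ h_\tau)=\psi_0\cdot(db\circ h_\tau),$$
and this identity passes to the limit. Hence $\Phi(x)=\Psi(y)$, so $x=h(y)\in N$. Thus $h_{\tau_n}(y_n)\in N$ for large $n$. Finally, $w_\tau=\psi_0/h_\tau^*\phi_0$ is holomorphic too. \qed

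\subsection{Families of embeddings}
We use the $\lambda$-lemma \cite{MSS}: a holomorphic motion of a subset of the sphere extends to a holomorphic motion of its closure, and the maps of the extended motion are quasiconformal. Below, $\Delta$ is a small disk about $0$.

\begin{Lemma}\label{motion}
Let $\mu\in L^\infty(Y)$, and let $\gamma:\Delta\to\T(X)$ be holomorphic with $\gamma(0)=[0]$. Let $j_s:Y_{[s\mu]}\to X_{\gamma(s)}$ be conformal embeddings such that $j_s(f^{s\mu}(y))$ is holomorphic in $s$ for every $y$. If $j_0$ is full, then $\gamma(s)=[s\,(j_0)_*\mu]$.
\end{Lemma}

{\em Proof:} Let $z\in\mathbb H$ lie over $j_0(y)$. Lift the section $s\mapsto j_s(f^{s\mu}(y))$ of the universal curve to a holomorphic function of $s$ starting at $z$. Distinct points $z$ give disjoint lifts, because each $j_s$ is injective. Together with the maps of $\ol{\mathbb L}$ representing $\gamma(s)$, these lifts form a holomorphic motion of a set of full measure in the sphere.

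This motion extends to quasiconformal maps of the sphere. Their Beltrami coefficients vanish on $\mathbb L$, and agree almost everywhere on $\mathbb H$ with the lift of $s\,(j_0)_*\mu$. On $\ol{\mathbb L}$ they represent $\gamma(s)$. \qed

\begin{Corollary}\label{inj}
Suppose that for all $\tau$ near $\tau_0$, we have $w_\tau=1$ and $h_\tau$ is injective. Then these $h_\tau$ omit the punctures. If in addition $h$ is full, then $F$ is the restriction of the forgetful map defined by $h$.
\end{Corollary}

{\em Proof:} By Lemma \ref{ample}, at each puncture some differential has a pole. Its pull-back by the injective map $h_\tau$ is holomorphic, so $h_\tau$ omits that puncture. By Lemma \ref{joint}, the maps $j_s=h_{[s\mu]}$ satisfy the hypotheses of Lemma \ref{motion}. So $F[s\mu]=[s\,h_*\mu]$ for every $\mu$ and all small $s$. The identity theorem finishes the proof. \qed

\subsection{Symmetry of the second derivative}
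{\em Proof of Theorem \ref{structure}:}
Take the given point as $\tau_0$, and suppose $T\ne0$. We show that $w=1$.

Choose a small disk $D^+\subset Y$ such that, near its closure, $w$ has no zeros and $h$ is an embedding into $X$. Use the relative coordinate $z$ on $h(D^+)$, and the coordinate $z\circ h$ on $D^+$. Let $y_1,y_2\in D^+$, and put $x_i=h(y_i)$ and $w_i=w(y_i)$. Let $\nu_i$ be Schiffer differentials at $y_i$, supported on disjoint closed disks $D_i\subset D^+$. With $\lambda_i=w_i\,h_*\nu_i$, we have $dF(\nu_i)=d\Pi(\lambda_i)$.

On $D^+$, define
$$H_t=h_{[t\nu_1]}\circ f^{t\nu_1},\qquad L_t=f^{t\lambda_1}\circ h,\qquad \xi_1=\dot H-\dot L .$$
Define $\xi_2$ in the same way from $\nu_2$. By Lemma \ref{joint}, $\xi_1$ is continuous and
\begin{equation}\label{dbar}
\bar\partial\xi_1=(1-w_1)\,\nu_1 .
\end{equation}

Let $b$ be a test function with $db=\phi(\tau,z)\,dz^2$. Assume that at the base point, $\phi$ vanishes at $x_1$ and $x_2$. Put
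$$E(t,s)=b(F[t\nu_1+s\nu_2])-b([t\lambda_1+s\lambda_2]).$$
The maps $H_t$ and $L_t$ are holomorphic near $D_2$. So \eqref{pair} gives
$$\partial_sE(t,0)=w_{[t\nu_1]}(f^{t\nu_1}y_2)\,H_t'(y_2)^2\,\phi\big(F[t\nu_1],H_t(y_2)\big)-w_2\,L_t'(y_2)^2\,\phi\big([t\lambda_1],L_t(y_2)\big).$$
Differentiate at $t=0$. Since $\phi(x_2)=0$, only the factors $\phi$ need to be differentiated. Their derivatives in $\tau$ cancel, because $dF(\nu_1)=d\Pi(\lambda_1)$. We get $\partial_t\partial_sE(0,0)=w_2\phi'(x_2)\xi_1(y_2)$. Exchanging the indices gives
\begin{equation}\label{sym}
w_2\,\phi'(x_2)\,\xi_1(y_2)=w_1\,\phi'(x_1)\,\xi_2(y_1).
\end{equation}

Fix $y_1$ and $\nu_1$. The differentials with a double zero at $x_1$ form a space of dimension at least two. So for $x_2$ outside a discrete set, they realize every $1$-jet at $x_2$. By Lemma \ref{ample}, $Q(X)$ then realizes every pair of $1$-jets at $x_1$ and $x_2$. So does its dense subspace of differentials of test functions.

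Choose $b$ with $\phi'(x_1)=0$ and $\phi'(x_2)\ne0$. Then \eqref{sym} gives $\xi_1(y_2)=0$. By continuity, $\xi_1$ vanishes on $D^+\setminus D_1$. Integrating \eqref{dbar} now gives $w_1=1$.

Thus $w=1$ on $D^+$, and so on $Y$. By \eqref{weights}, almost every point has at most one preimage under $h$. Since $h$ is open, it is injective. As in Corollary \ref{inj}, it omits the punctures. This proves (1).

Under the hypothesis of (2), we have $T\neq0$ and equality holds in \eqref{weights}. So $h$ is full. By Lemma \ref{joint}, $T_\tau\neq0$ at nearby points as well. Corollary \ref{inj} now applies. \qed

\section{Targets of dimension two and three}\label{Low}

In this section $F$ is normal. After composing with \eqref{hyp} if necessary, we may assume that $X$ has type $(0,5)$, $(0,6)$ or $(1,3)$. The \emph{valence} of a holomorphic map at a point of the target is the number of preimages, counted with multiplicity. For an open map, valence $d$ almost everywhere implies valence at most $d$ everywhere. In that case, the set where the valence equals $d$ is open, and the map is proper over it.

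\subsection{The weight is constant}

\begin{Proposition}\label{const}
There is a positive integer $d$ such that, for every $\tau\in U$, we have $w_\tau=1/d$ and $h_\tau$ has valence $d$ almost everywhere.
\end{Proposition}

{\em Proof:} It suffices to show that $w$ is a positive constant at the base point, which is arbitrary. Equality in \eqref{weights} then gives the valence, and Lemma \ref{joint} shows that $d$ is locally constant. Composing $F$ with $\T_{0,6}\to\T_{0,5}$, or with $\T_{1,3}\to\T_{1,2}\cong\T_{0,5}$, multiplies $w$ by $1$ or $1/2$. So we may assume that $X$ has type $(0,5)$.

For a configuration $p=(p_1,\dots,p_5)$ of distinct points of $\C$, put $\phi_p=dx^2/\prod(x-p_j)$. Then $\phi_p$ and $x\phi_p$ form a holomorphic frame of the cotangent bundle. Let $\phi$ be $\phi_p$ at the base point, and put
$$\lambda=\bar\phi/|\phi|,\qquad \sigma=\ol{T\phi}/|T\phi|,\qquad m=|T\phi| .$$
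Thus $m$ is a finite measure on $Y$. The vector $dF(\sigma)$ has norm at most one and takes the value $\|\phi\|$ on $\phi$. So it is represented by $\lambda$.

Let $k_t$ be the quasiconformal map of the sphere with coefficient $t\lambda$ which fixes $0,1,\infty$. Let $q(t)$ be the image of the punctures. This is a Teichm\"uller map, and its terminal differential has its zero at $\infty$. Hence
$$c(t)\,(\phi_{q(t)}\circ k_t)\,(\partial_x k_t)^2=\phi,$$
with $c$ holomorphic and $c(0)=1$. Represent $F[t\sigma]$ by a holomorphic family of configurations $p(t)$ having the same $1$-jet at $0$ as $q(t)$. Define functions on $Y$ by
$$H_t=h_{[t\sigma]}\circ f^{t\sigma},\qquad L_t=k_t\circ h,\qquad a_t=c(t)\,\big(T_{[t\sigma]}\phi_{p(t)}\big)^{t\sigma}/\,T\phi .$$
By \eqref{pair} and normality, $a_t$ and $a_tH_t$ are holomorphic functions of $t$ with values in $L^1(m)$. Also $a_0=1$.

For a function $u$ on $\C$, write $I_u(p)=\int u\,|\phi_p|$. Equality in \eqref{weights} gives
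\begin{equation}\label{two}
\int |a_t|\,u(H_t)\,dm=\frac{|c(t)|}{1-|t|^2}\,I_u(p(t)),\qquad \int u(L_t)\,dm=\frac{|c(t)|}{1-|t|^2}\,I_u(q(t)).
\end{equation}
We use three kinds of $u$, and for each of them $I_u$ is smooth in $p$. So the two expressions in \eqref{two} have the same value, gradient and Laplacian at $t=0$.

Two remarks justify the differentiations below. First, $|k_t(x)|\le C(1+|x|)^{5/4}$ for small $t$, and by Cauchy's estimates the same holds for its $t$-derivatives. Since $|\phi|=O(|x|^{-5})$, the second integral may be differentiated twice under the integral sign. Second, suppose the first integrand is subharmonic in $t$. Fatou's lemma, applied to circle averages, then bounds the integral of its Laplacian at $0$ by the Laplacian of its integral.

{\em First take $u=1$.} The second integral is constant, and $|a_t|$ is subharmonic. So $\int|\dot a|^2\,dm\le0$. Thus $\dot a=0$, and $\dot H\in L^1(m)$.

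{\em Next take $u\in C^\infty_c(\C)$.} The function $|\alpha|\,u(\beta/\alpha)$ is Lipschitz on $\C^2$, so we may differentiate the first integral once. Comparing the $\partial_t$-derivatives gives
$$\int u_x(h)\,(\dot H-\dot L)\,dm=0 .$$
So the finite measure $h_*\big((\dot H-\dot L)m\big)$ on $\C$ is killed by $\partial_x$. It is therefore an integrable antiholomorphic function, and so it vanishes. In other words, $\dot H-\dot L$ is orthogonal to functions of $h$.

{\em Finally take $u=\sqrt{1+|x|^2}$.} The first integrand is the Euclidean norm of $(a_t,a_tH_t)$, so it is subharmonic. Put $v=u_{x\bar x}\circ h$, which is positive almost everywhere. Since $\dot a=0$, we obtain
$$\int v\,|\dot H|^2\,dm\le\int v\,|\dot L|^2\,dm<\infty .$$
Both $v$ and $\dot L$ are functions of $h$. So by orthogonality,
$$\int v\,|\dot H-\dot L|^2\,dm=\int v\,|\dot H|^2\,dm-\int v\,|\dot L|^2\,dm\le0 .$$

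Thus $\dot H=\dot L$. Apply $\bar\partial$ on a disk where Lemma \ref{joint} holds and $h$ is finite. This gives $\sigma=h^*\lambda$ there, that is, $\bar w/|w|=1$. A holomorphic function which is positive on an open set is constant. \qed

\subsection{A multivalued $\lambda$-lemma}
The map $h$ need not be proper. The next lemma lets us extend traces under $h$ across the set where sheets are missing.

\begin{Lemma}\label{multi}
Let $Z$ be an open subset of a Riemann surface. Let $H:\Delta\times Z\to\C$ be bounded and holomorphic, with each $H_t=H(t,\cdot)$ an open map. Let $O\subset\Delta\times\C$ be open, with slices $O_t$. Suppose that for every $t$, the map $H_t$ has valence $d$ almost everywhere on $O_t$. Let $W_t\subset O_t$ be the set where the valence is $d$. Then for every $t$, the function
$$P_t(x;s,u)=\prod_{H_t(z)=x}\big(u-H_s(z)\big),\qquad x\in W_t,$$
extends holomorphically to $(x,s,u)\in O_t\times\Delta\times\C$.
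\end{Lemma}

{\em Proof:} We use induction on $d$, the case $d=0$ being trivial. Call $(t,x)\in O$ \emph{good} if $P_t$ extends over a neighborhood of $x$. Let $\mathcal G$ be the closure of $\{H(\cdot,z):z\in Z\}$ under locally uniform convergence. It is compact.

{\em Step 1.} Suppose that $Z$ is, up to a null set, a disjoint union of open sets $Z_1$ and $Z_2$. Suppose that near a point of $O$, each $H_t|_{Z_1}$ has valence $k$ almost everywhere, where $1\le k\le d-1$ is fixed. Applying the inductive hypothesis to $Z_1$ and $Z_2$ shows that the point is good.

In particular, every point of $O$ of the form $(t,H_t(z))$ is good. To see this, take for $Z_1$ a small disk about $z$, so that $k$ is the local degree. If $k=d$, the point already lies in $W_t$.

{\em Step 2. If the graphs of distinct $g_1,g_2\in\mathcal G$ pass through $(t_0,x_0)\in O$, this point is good.}

By Hurwitz's theorem, the graph of some $H(\cdot,z)$ close to $g_1$ meets the graph of $g_2$ inside $O$. The points of the form $(t,H_t(z))$ make up an open set. So by Step 1, there is a $t_1$ such that $(t_1,g_2(t_1))$ is good and $g_1(t_1)\ne g_2(t_1)$.

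Let $B$ be a small disk about $g_2(t_1)$ such that $P_{t_1}$ extends over $\ol B$ and $g_1(t_1)\notin\ol B$. Put $Z_1=H_{t_1}^{-1}(B)$ and $Z_2=Z\setminus H_{t_1}^{-1}(\ol B)$. The function $P_{t_1}(\cdot\,;t_0,x_0)$ is not identically zero, since $H_{t_0}^{-1}(x_0)$ is countable. So we may assume that it has no zero on $\partial B$. Then $P_{t_1}(\cdot\,;t,u)$ has a constant number $k$ of zeros in $B$ for $(t,u)$ near $(t_0,x_0)$.

For each such $t$ and almost every $u$, this number is the valence of $H_t|_{Z_1}$ at $u$. Indeed, the two counts agree over $B\cap W_{t_1}$. The null set $B\setminus W_{t_1}$ contributes to either count only for a null set of $u$.

Approximating $g_2$ and $g_1$ shows that both open sets $H_{t_0}(Z_1)$ and $H_{t_0}(Z_2)$ accumulate at $x_0$. So $1\le k\le d-1$, and Step 1 applies.

{\em Step 3.} Fix $t_0$ and a disk $B$ with $\ol B\subset O_{t_0}$. Let $E$ be the closed set of $x\in B$ for which $(t_0,x)$ is not good. For $x\in B\setminus E$, let $u_1,\dots,u_d$ be the roots of $P_{t_0}(x;s,\cdot)$, and let $u_*$ be their mean. By compactness, each root has the form $g(s)$ with $g\in\mathcal G$ and $g(t_0)=x$.

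By Step 2, only one graph passes through each point of $\{t_0\}\times E$. So the functions $\sum_i(u_i-u_*)^l$, for $l\geq1$, tend to zero at $E$. They are holomorphic in $x$ off $E$. By Rad\'o's theorem, they are holomorphic on $B$. If one of them is not identically zero for some $s$, then $E$ is discrete. It is then removable for the bounded coefficients of $P_{t_0}$, so it is empty.

Otherwise, let $A\subset B$ be the open set, of full measure, of points with $d$ distinct preimages under $H_{t_0}$. For $x\in A$, these $d$ preimages define one and the same function $g_x\in\mathcal G$. Two different $g_x$ cannot meet inside $O$, since the valence there would be at least $2d$. So for $s$ near $t_0$, the maps $x\mapsto g_x(s)$ form a holomorphic motion of $A$.

By the $\lambda$-lemma, these maps extend quasiconformally to $B$. The extensions are conformal almost everywhere, hence holomorphic. By Vitali's theorem, $x\mapsto g_x\in\mathcal G$ extends continuously to $B$. Morera's theorem and the identity theorem in $s$ then show that $g_x(s)$ is holomorphic in $x$ for all $s\in\Delta$. So $P_{t_0}=(u-g_x(s))^d$ extends, and again $E$ is empty. \qed

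\subsection{Bounding the valence}\label{Count}

\begin{Proposition}\label{deg}
Suppose that $X$ has type $(0,5)$ or $(0,6)$, and that $d\ge2$. Then $d=2$. Moreover, there is a meromorphic function $\eta$ on $Y$ such that $\eta^2=R(h)$, where $R$ is a polynomial of degree six vanishing at the punctures, and $\eta$ takes opposite values at the two preimages of almost every point.
\end{Proposition}

{\em Proof:} Choose the coordinate $x$ on the sphere so that $\infty$ is not a puncture and has $d$ distinct preimages $y_1,\dots,y_d$. For large $r$, the disk $\{|x|\ge r\}$ contains no punctures and is evenly covered by $h$. Let $D_i\ni y_i$ be the components of $\{|h|>2r\}$, and let $Y'=\{|h|<2r\}$. Extend $x$ to a relative coordinate near the base point, and let $p_j(\tau)$ be the punctures.

For small $\mu$, Lemma \ref{joint} shows that the image of each $\ol{D_i}$ under $h_{[\mu]}\circ f^\mu$ contains $\{|x|\ge3r\}$ and misses $\{|x|\le3r/2\}$. Since the valence is at most $d$, we get $|h_{[\mu]}\circ f^\mu|<3r$ on $Y'$.

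Now $h_\tau=T_\tau(x\phi)/T_\tau\phi$, where $\phi=dx^2/\prod(x-p_j)$. This is a quotient of jointly holomorphic functions. The bound just obtained shows that it has no points of indeterminacy. So over any finite-dimensional holomorphic family of small $\mu$, the map $h_\tau(y)$ is jointly holomorphic everywhere.

Let $\nu$ be a Schiffer differential at $y_1$, supported in a closed disk $D\subset D_1$. Put $H_t=h_{[t\nu]}\circ f^{t\nu}$. Then $\dot H$ is a section of the pull-back of the tangent bundle of the sphere, holomorphic off $D$. Near $D$, the vector field $\dot H/h'$ differs from the Cauchy transform of $\nu$ by a holomorphic field. That Cauchy transform equals $1/(\pi z)$ outside $D$. So $\dot H|_{Y\setminus D}$ continues to a meromorphic section $\xi\,\partial_x$, whose only pole is a simple one at $y_1$. In the coordinate $x$, this means
\begin{equation}\label{poles}
\xi\sim a\,h^3\ \text{ at }y_1\quad(a\neq0),\qquad\quad \xi=O(h^2)\ \text{ at }y_2,\dots,y_d .
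\end{equation}

Apply Lemma \ref{multi} to $Z=Y'$ and $O=\Delta\times\{|x|<3r/2\}$. It shows that the sums
$$\sum_{h(y)=x}\Big(\frac{H_s(y)-x}{s}\Big)^l$$
extend holomorphically over $|x|<3r/2$. They are bounded uniformly as $s\to0$. So the sums $\sum_{h(y)=x}\xi(y)^l$ extend as well. These are holomorphic on $r\le|x|<\infty$ too, and by \eqref{poles} they are polynomials. Define
$$\xi_*(x)=\frac1d\sum_{h(y)=x}\xi(y),\qquad \eta=\xi-\xi_*\circ h,\qquad \Sigma_l(x)=\sum_{h(y)=x}\eta(y)^l .$$
By \eqref{poles}, the polynomials $\Sigma_2$ and $\Sigma_3$ have the form
\begin{equation}\label{lead}
\Sigma_2=\frac{d-1}{d}\,a^2x^6+\cdots,\qquad \Sigma_3=\frac{(d-1)(d-2)}{d^2}\,a^3x^9+\cdots,
\end{equation}
where the dots are terms of lower degree.

Now consider a puncture $p_j$. Put $G(t,y)=H_t(y)-p_j([t\nu])$ on $\Delta\times Y'$. The weight is a nonzero constant, and $T_\tau\phi$ is holomorphic. So $h_\tau$ is ramified at each preimage of a puncture, which says that $\partial_yG=0$ on $\{G=0\}$. Near a generic point, this zero set is a graph $y=y(t)$. Differentiating $G(t,y(t))=0$ shows that $\partial_tG$ vanishes there too, and hence on the whole zero set. Thus the uniformly bounded functions $G(\cdot,y)$ have no simple zeros.

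If $g$ is holomorphic on the unit disk, has $|g|\le1$, and has no simple zeros, then $|g'(0)|^2\le8|g(0)|$. Otherwise, Rouch\'e's theorem would give exactly one zero in $|t|<|g'(0)|/4$. Rescaling, we obtain $|\xi-\dot p_j|^2\le C|h-p_j|$ on $Y'$. Hence
$$\Sigma_l(x)=O\big(|x-p_j|^{l/2}\big).$$

So $\Sigma_2$ vanishes at each puncture, and $\Sigma_3$ vanishes to order at least two at each puncture. Thus $\Sigma_3$ has at least ten zeros and degree at most nine, so $\Sigma_3=0$. By \eqref{lead}, $d=2$. The two values of $\eta$ on a fiber sum to zero, and we take $R=\Sigma_2/2$. \qed

\subsection{End of the proof of Theorem \ref{main}}
If $\dim\T(X)\ge4$, the result follows from Theorem \ref{structure}. In the remaining cases, if $d=1$ it follows from Proposition \ref{const} and Corollary \ref{inj}. Suppose $X$ has type $(1,3)$. Composing with $\T_{1,3}\to\T_{1,2}\cong\T_{0,5}$ doubles the valence, so Proposition \ref{deg} forces $d=1$.

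There remains the case where $X$ has genus zero and $d=2$. Let $C$ be the smooth compact model of the curve $\eta^2=R(x)$. There are two possibilities.
\begin{enumerate}
\item The roots of $R$ are distinct. Then $C$ has genus two.
\item The surface $X$ has five punctures, and one of them is a double root. Then $C$ has genus one. We delete from $C$ the two points over the double root.
\end{enumerate}
The map $j=(h,\eta)$ has valence one almost everywhere, so it is injective. It omits the deleted points, because $h$ is ramified over the punctures. Thus $j:Y\to C$ is a full embedding.

Let $\kappa:\T(C)\to\T(X)$ be the isomorphism \eqref{hyp} given by the projection to $x$. If the sixth root is not a puncture, we follow this by the map forgetting that root. We show that $F$ is the composition of $\kappa$ with the forgetful map defined by $j$.

Choose the base point, and the data in Section \ref{Count}, so that $R$ has as many distinct roots as possible. Put $K=\ol{D_1}\cup\ol{D_2}$, and let $\mu\in L^\infty(Y)$ vanish on $K$. For small $s$, repeat the construction at $[s\mu]$, using the family $[s\mu+t\nu]$. Normalize $x$ holomorphically in $s$ so that $f^{s\mu}(y_1)$ maps to $\infty$. Since $f^{s\mu}$ is conformal on $D_1$, it carries $\nu$ to a Schiffer differential. We obtain $h_s$, $\xi_s$, $\eta_s$ and $R_s$.

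The map $h_{[s\mu+t\nu]}(f^{s\mu+t\nu}(y))$ is holomorphic in $(s,t)$. So $h_s$ and $\xi_s$ depend holomorphically on $s$ along each section $f^{s\mu}(y)$. For $\xi_s$ inside $D$, this follows from Cauchy's formula. The polynomials $(\xi_s)_*$ and $R_s$ can be computed from the sheets $D_1\setminus D$ and $D_2$. So their coefficients are holomorphic in $s$, and $\eta_s$ depends holomorphically on $s$ too.

By our choice of base point, the number of distinct roots of $R_s$ is constant for small $s$. The corresponding curves therefore form a holomorphic family. It is classified by a holomorphic map $\gamma:\Delta\to\T(C)$, and $\kappa(\gamma(s))=F[s\mu]$. Lemma \ref{motion}, applied to $j_s=(h_s,\eta_s)$, gives $\gamma(s)=[s\,j_*\mu]$. By the identity theorem in $s$,
$$F[\mu]=\kappa[j_*\mu]\qquad\text{for all small $\mu$ vanishing on }K .$$

A normal families argument gives a constant $A$ with $\|\psi\|\le A\int_{Y\setminus K}|\psi|$ for all $\psi\in Q(Y)$. So the restriction of $\Pi$ to Beltrami differentials vanishing on $K$ has surjective derivative at $0$. The points $[\mu]$ above therefore fill a neighborhood of the base point. The identity extends to the connected set $U$. \qed

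\section{Submersions which are not normal}\label{Exo}

In this section $Y$ has infinite type.

\subsection{Period functions}
We first find a flat line bundle $\mathcal L$ on $Y$, with holonomy in $\{\pm1\}$, which has an infinite-dimensional space of square-integrable holomorphic $1$-forms. If $Y$ has infinite genus, the trivial bundle has this property.

Otherwise, embed $Y$ in a compact surface $\Sigma$. The complement is infinite, so it contains distinct points $a_n$ converging to a further point $a$. After passing to a subsequence, we can join $a_{2n-1}$ to $a_{2n}$ by disjoint arcs shrinking to $a$. Glue two copies of $\Sigma\setminus\{a\}$ crosswise along these arcs. The result is a double cover of infinite genus, unbranched over $Y$. Either its even or its odd square-integrable holomorphic forms make up an infinite-dimensional space. Restricting them gives $\mathcal L$.

Let $\mathcal H$ and $\ol{\mathcal H}$ be the Hilbert spaces of square-integrable $\mathcal L$-valued forms of types $(1,0)$ and $(0,1)$. They are paired by $(\alpha,v)=\frac i2\int\alpha\wedge v$. Let $(\omega_n)$ be an orthonormal basis of the holomorphic forms. These forms are the orthogonal complement in $\mathcal H$ of $\partial C_c^\infty(\mathcal L)$. By Stokes' theorem, the formulas
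$$B(\bar\partial u)=\partial u\quad(u\in C^\infty_c(\mathcal L)),\qquad B\bar\omega_n=\omega_n$$
define a unitary operator $B:\ol{\mathcal H}\to\mathcal H$ with $(Bv,v')=(Bv',v)$. For every $v$, the form $Bv+v$ is closed.

For $\mu\in M(Y)$, put
$$\alpha_n(\mu)=(1-B\mu)^{-1}\omega_n,\qquad u_n(\mu)=2(\alpha_n,\bar\omega_n)-1 .$$
The form $\alpha_n+\mu\alpha_n=\omega_n+(B\mu\alpha_n+\mu\alpha_n)$ is closed. So it is the pull-back by $f^\mu$ of a holomorphic form on $Y_{[\mu]}$. Thus $\alpha_n^2=\chi_n^\mu$ for some $\chi_n\in Q(Y_{[\mu]})$.

The operator $(1-B\mu)^{-1}B$ has the same symmetry as $B$. Also, $u_n$ is the Hermitian product of $(1+B\mu)\alpha_n$ and $(1-B\mu)\alpha_n$. Therefore
$$du_n(\nu)=2\int\nu\,\alpha_n^2,\qquad \operatorname{Re}u_n=\int(1-|\mu|^2)\,|\alpha_n|^2=\|\chi_n\| .$$
So $g_n=(u_n-1)/(u_n+1)$ descends to a holomorphic map from $\T(Y)$ to the unit disk, vanishing at the base point. At each point,
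$$\psi_n=\frac{dg_n}{1-|g_n|^2}$$
is a multiple of $\chi_n$ of norm one.

\begin{Lemma}\label{disjoint}
After passing to a subsequence, there are disjoint measurable sets $A_n\subset Y$, leaving every compact set, such that for every $\mu\in M(Y)$,
$$\int_{f^\mu(A_n)}|\psi_n([\mu])|\longrightarrow1 .$$
\end{Lemma}

{\em Proof:} Call an operator $S$ \emph{quasi-local} if, for each compact $K$, the norms of $1_KS1_{Y\setminus K'}$ and $1_{Y\setminus K'}S1_K$ tend to zero as the compact set $K'$ exhausts $Y$.

The operator $B$ is quasi-local. Indeed, let $v_i$ be unit vectors vanishing on larger and larger compact sets. Then $Bv_i$ tends weakly to zero and is holomorphic on those sets, so it tends to zero in $L^2(K)$. The other estimate follows from the symmetry of $B$.

Quasi-locality passes to products, and multiplication by $\mu$ preserves supports. So by the Neumann series, $(1-B\mu)^{-1}$ is quasi-local, uniformly for $\|\mu\|_\infty\le k<1$. The forms $\omega_n$ tend to zero locally uniformly. Hence, uniformly for $\|\mu\|_\infty\le k$, we have:
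\begin{enumerate}
\item for fixed compact $K$, the norm of $1_K\alpha_n$ tends to zero as $n\to\infty$;
\item for fixed $n$, the norm of $1_{Y\setminus K}\alpha_n$ tends to zero as $K$ exhausts $Y$.
\end{enumerate}
Choose a subsequence and an exhaustion $K_1\subset K_2\subset\cdots$ inductively. With $A_n=K_{n+1}\setminus K_n$, we can arrange that
$$\|1_{Y\setminus A_n}\alpha_n(\mu)\|\le1/n\qquad\text{whenever }\|\mu\|_\infty\le1-1/n .$$
Since $\|\alpha_n(\mu)\|\ge1/2$, the lemma follows from \eqref{pair}. \qed

\subsection{Mapping onto a ball of Beltrami differentials}

\begin{Proposition}\label{ball}
Let $A\subset X$ be a measurable set of positive area. There is a holomorphic map $G$ from $\T(Y)$ to the open unit ball of $L^\infty(A)$, vanishing at the base point, with the following property. At every point, $dG/(1-|G|^2)$ maps the closed unit ball onto the closed unit ball, and kills all compactly supported Beltrami differentials.
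\end{Proposition}

{\em Proof:} We first construct a surjective unital $*$-homomorphism $\rho:\ell^\infty\to L^\infty(A)$ which kills $c_0$. We use two standard facts \cite{Ko}. The Boolean algebra of subsets of $\mathbb N$ modulo finite sets contains a free subalgebra on continuum many generators. By Sikorski's theorem, a homomorphism from a subalgebra to a complete Boolean algebra extends to the whole algebra.

The measure algebra of $A$ is complete and has the cardinality of the continuum. Map the free subalgebra onto it, and extend. The induced $*$-homomorphism $\rho$ has dense range, so it is onto. By truncation, it maps the closed unit ball onto the closed unit ball.

By the Schwarz lemma, $|g_n([\mu])|\le\|\mu\|_\infty$. So $(g_n)$ is a holomorphic map to the open unit ball of $\ell^\infty$. Put $G=\rho((g_n))$. Then
$$\frac{dG(\nu)}{1-|G|^2}=\rho\Big(\Big(\int\nu\,\psi_n\Big)_n\Big).$$
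The sequence on the right has norm at most $\|\nu\|_\infty$. By Lemma \ref{disjoint}, it lies in $c_0$ when $\nu$ has compact support.

Finally, let $(c_n)$ lie in the closed unit ball of $\ell^\infty$. On $Y_{[\mu]}$, take $\nu=c_n\bar\psi_n/|\psi_n|$ on each $f^\mu(A_n)$, and $\nu=0$ elsewhere. Then $\|\nu\|_\infty\le1$ and $\int\nu\psi_n-c_n\to0$. So $\nu$ is sent to $\rho((c_n))$. \qed

{\em Proof of Theorem \ref{exotic}:}
Identify functions on $X$ with Beltrami differentials, using a fixed measurable Beltrami differential of modulus one.

For (1), take $A=X$ and $F=\Pi\circ G$. By \eqref{pair} and the Hahn--Banach theorem, $d\Pi_\lambda$ maps $\{\nu:|\nu|\le1-|\lambda|^2\}$ onto the closed unit ball of the tangent space. So Proposition \ref{ball} gives the result.

For (2), let $h:Y\to X$ be a conformal embedding, and put $A=X\setminus h(Y)$. If $A$ is null, take the forgetful map. Otherwise, for $\mu\in M(Y)$, let $\lambda\in M(X)$ equal $h_*\mu$ on $h(Y)$ and $G([\mu])$ on $A$. Then $h_\mu=f^\lambda\circ h\circ(f^\mu)^{-1}$ is a conformal embedding. By \eqref{pair}, the derivative of $\mu\mapsto[\lambda]$ in the direction $\nu$ pairs with $\phi\in Q(X_{[\lambda]})$ to give
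$$\langle d\Pi_\mu(\nu),h_\mu^*\phi\rangle+\int_A dG\big(d\Pi_\mu(\nu)\big)\,\phi^\lambda .$$
So the map descends to a holomorphic map $F:\T(Y)\to\T(X)$.

The regular part of $dF^*\phi$ is $h_\mu^*\phi$. By Proposition \ref{ball}, the second term is singular, and its norm is
$$\int_A(1-|\lambda|^2)\,|\phi^\lambda|=\|\phi\|-\|h_\mu^*\phi\| .$$
Lemma \ref{split} now gives $\|dF^*\phi\|=\|\phi\|$. Since $X$ has finite type, $Q(X_{[\lambda]})$ is the whole cotangent space. So $F$ is an isometric submersion, and its embedding at the base point is $h$. \qed

\end{document}
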